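\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Quasi-Einstein manifolds with harmonic Weyl curvature]{Quasi-Einstein manifolds with harmonic Weyl curvature: the full range of the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify quasi-Einstein manifolds of dimension $n\ge3$ with harmonic Weyl curvature, locally and globally, for every real value $m\neq0$ of the parameter. This extends the classification of Cao--Li--Siene for $m>1$. New types of complete manifolds occur at exactly two values, $m=1$ and $m=2-n$. For $m\ne2-n$ the Ricci tensor has at most three distinct eigenvalues, except in one explicit family with five eigenvalues, which exists when $n=4r+1$, $m=1-3r$ and $r\ge2$.
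\end{abstract}

\maketitle

\section{Introduction}

Let $m\neq0$ and $\lambda$ be real numbers. A connected Riemannian manifold $(M^n,g)$ with a smooth function $f$ is called \emph{quasi-Einstein} \cite{CSW} if
\begin{equation}\label{qe}
\Ric+\nabla^2f-\frac1m\,df\otimes df=\lambda g,
\end{equation}
and \emph{non-trivial} if $f$ is not constant. In terms of $w=e^{-f/m}$, the equation reads
\begin{equation}\label{qew}
\Ric-\lambda g=\frac mw\,\nabla^2w .
\end{equation}
Its meaning depends on $m$:
\begin{itemize}
\item For integers $m\ge2$, it describes the bases of Einstein warped products \cite{KK}.
\item For $m=1$, it includes the vacuum static equation with positive potential.
\item For $m=2-n$, it implies that $w^{-2}g$ is Einstein.
\item In the limit $m\to\infty$, it becomes the gradient Ricci soliton equation.
\end{itemize}

Conditions on the Weyl tensor $W$ restrict the solutions strongly. For $m\neq2-n$, Catino--Mantegazza--Mazzieri--Rimoldi \cite{CMMR} showed that locally conformally flat solutions are warped products near regular points of $f$. Catino \cite{Ca} and He--Petersen--Wylie \cite{HPW} obtained warped product structures when $W$ is harmonic and its radial part vanishes. Without the radial condition, Shin \cite{Shin} treated dimension four, following Kim's work on solitons \cite{Kim1}. In higher dimensions, solitons were studied by Li \cite{Li}, Kim \cite{Kim2} and Borges--Hor\'acio--dos Santos \cite{BHS}, and vacuum static spaces by Li \cite{Li2} and Kim \cite{Kim3}.

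The closest earlier result is that of Cao--Li--Siene \cite[Theorem 1.1]{CLS}, who classified the complete quasi-Einstein manifolds with harmonic Weyl curvature for $n\geq5$ and $m>1$. Their computations exclude $m=\pm1$ and $m=2-n$. They use $m>1$ to bound the number of Ricci eigenvalues, and again to discard incomplete local models.

In this paper we remove all restrictions on $m$. For $n=3$, harmonic Weyl curvature will mean that the Cotton tensor vanishes.

\begin{theorem}\label{main}
Let $(M^n,g,f)$, $n\ge3$, be a complete non-trivial quasi-Einstein manifold with harmonic Weyl curvature, where $m\neq0$ is arbitrary. Up to adding a constant to $f$, its universal cover is of one of the types {\rm(1)--(4)} if $m\ne2-n$, and of type {\rm(5)} if $m=2-n$.
\begin{enumerate}
\item[(1)] $g=ds^2+h(s)^2g_N$ and $f=f(s)$. Either the manifold is $\mathbb R\times N^{n-1}$ with $N$ complete and Einstein, or $N$ is the round sphere and $g$ is a rotationally symmetric metric on $\mathbb R^n$ or $\mathbb S^n$.

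\item[(2)] The Riemannian product $(\mathbb R\times F^{k-1},\,ds^2+e^{2\sqrt{-\Lambda}s}g_F)\times N^{n-k}$, with $F$ complete and Ricci-flat, and $f=-m\sqrt{-\Lambda}\,s$.

\item[(3)] The Riemannian product $\mathbb H^k\times N^{n-k}$, where $\mathbb H^k$ has curvature $\Lambda$, and $f=-m\log\cosh(\sqrt{-\Lambda}\,s)$, where $s$ is the distance from a point of $\mathbb H^k$.

\item[(4)] $m=1$, $k\geq3$, and the manifold is the Riemannian product
\[
\Big((1,\infty)\times F^{k-1},\ \frac{dh^2}{V(h)}+h^2g_F\Big)\times N^{n-k},
\]
where $F$ is complete with $\Ric_F=\lambda g_F$, and
\[
V(h)=-\Lambda\Big(h^2-\frac k{k-2}+\frac{2}{k-2}\,h^{2-k}\Big),\qquad f=-\tfrac12\log V.
\]
\end{enumerate}
In {\rm(2)--(4)} we have $2\le k\le n-2$, $\Lambda<0$ and $\lambda=(m+k-1)\Lambda$, and $N$ is complete with $\Ric_N=\lambda g_N$.
\begin{enumerate}
\item[(5)] $m=2-n$, the manifold is $B\times N_1^{r_1}\times\dots\times N_\ell^{r_\ell}$ with $\ell\ge0$, and
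\begin{equation}\label{five}
g=e^{2\psi}\Big(g_B+\sum_{a=1}^\ell u_a^2\,g_a\Big),\qquad f=(n-2)\psi,
\end{equation}
for functions $\psi$ and $u_a>0$ on $B$. Here $g_B$ has constant curvature $\kappa$ (any $\kappa$ if $\dim B=1$), no $g_a$ has constant curvature, and for some constants $c_a$,
\begin{gather}
\nabla^2u_a=-\kappa u_ag_B,\quad \langle\nabla u_a,\nabla u_b\rangle+\kappa u_au_b=c_a\delta_{ab},\quad \Ric_{g_a}=(r_a-1)c_ag_a,\label{fivea}\\
\Delta\psi+\sum_ar_a\langle\nabla\log u_a,\nabla\psi\rangle=(n-1)\kappa-\lambda e^{2\psi},\label{fiveb}
\end{gather}
where derivatives are taken on $(B,g_B)$. The metrics $e^{2\psi}g_B$ and $g_a$ are complete.
\end{enumerate}
Conversely, the spaces {\rm(2)--(5)} are complete and quasi-Einstein with harmonic Weyl curvature, and every quasi-Einstein manifold of the form {\rm(1)} has harmonic Weyl curvature.
\end{theorem}

\begin{remark}
Types (1)--(3) are those of \cite{CLS}, except that we have added the rotationally symmetric metrics to (1). They are needed, as $\mathbb H^n$ with $f=-m\log\cosh s$ shows. The first factor in (4) is a time slice of the extremal hyperbolic black hole \cite{Bir}, and the product belongs to a family of vacuum static spaces in \cite{Kim3}. As in \cite{CLS}, type (1) is determined up to a system of ordinary differential equations. Type (5) is determined up to the scalar equation \eqref{fiveb}, which has a complete solution on every bounded smooth domain of a suitable base (Example \ref{ex}).
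\end{remark}

Theorem \ref{main} rests on a local classification, Theorem \ref{local}. One consequence of the latter is that the eigenvalue bound of \cite[Theorem 3.2]{CLS} fails for some negative $m$, and we find all the exceptions.

\begin{theorem}\label{eigen}
Let $(M^n,g,f)$, $n\ge3$, be a quasi-Einstein manifold with harmonic Weyl curvature and $m\neq 2-n$, not necessarily complete. Then $\Ric$ has at most three distinct eigenvalues at every point, unless
\[
n=4r+1,\qquad m=1-3r,\qquad r\ge2,
\]
and near each regular point of $f$, up to scaling $g$ and $w$,
\begin{equation}\label{exc}
g=\frac{dt^2+\sinh^2\!t\;g_1+\cosh^2\!t\;g_2+e^{2t}g_3+e^{-2t}g_4}{\sinh^2\!t\,\cosh^2\!t},\qquad w=\frac1{\sinh t\cosh t}.
\end{equation}
Here $t>0$, and the $g_a$ are $r$-dimensional Einstein metrics with Einstein constants $-1,1,0,0$. Conversely, \eqref{exc} is quasi-Einstein with $\lambda=-1$, has harmonic Weyl curvature, and has five distinct Ricci eigenvalues on a dense open set.
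\end{theorem}

\begin{remark}
The argument of \cite{CLS} starts from a multiply warped product structure, adapted from \cite{Li,BHS}. This structure requires that sums of Ricci eigendistributions be integrable, a condition which the current version of \cite{BHS} singles out under the name local decomposability. It does not follow from the Codazzi equation alone, as Cartan's isoparametric hypersurfaces show. We do not assume it. It is obtained in the course of the proof, for $m>1$ as well.
\end{remark}

\noindent{\bf Organization of the Paper.}
Section 2 collects facts on Codazzi tensors and describes the level sets of $f$ when $m\neq2-n$. Sections 3 and 4 treat level sets with at least three, and with exactly two, principal curvatures. Section 5 deals with $m=2-n$ by a different method, based on the nullity of the Weyl tensor. Section 6 states the local classification and proves Theorems \ref{main} and \ref{eigen}.

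\section{Preliminaries}

\subsection{Notation and standard facts}
Manifolds are connected and have no boundary. One-dimensional manifolds count as Einstein with constant $0$. We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and choose signs so that $R(X,Y,X,Y)$ is the sectional curvature $K(X,Y)$ of an orthonormal pair. The letter $R$ alone denotes the scalar curvature. Harmonic Weyl curvature means that $\Ric-\frac R{2(n-1)}g$ is a Codazzi tensor. Throughout,
\[
\nu=m+n-2 .
\]
We shall use the following facts.
\begin{enumerate}
\item[(A)] An isometry between connected open subsets of two complete, simply connected, analytic Riemannian manifolds extends to a global isometry \cite[VI.6]{KN}.
\item[(B)] On a simply connected analytic manifold, a local parallel section of an analytic linear connection extends to a global one \cite[II.10]{KN}.
\item[(C)] (Hiepko \cite{Hi}; see also \cite{No}.) Let $TM=\cB\oplus\cF_1\oplus\dots\oplus\cF_\ell$ be an orthogonal splitting. Suppose that each $\cF_a$ is totally umbilical, with mean curvature vector parallel along $\cF_a$ in $\cF_a^\perp$, and that each $\cF_a^\perp$ is totally geodesic. Then $M$ is locally a multiply warped product with base tangent to $\cB$ and fibers tangent to the $\cF_a$. This holds globally if $M$ is complete and simply connected.
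\end{enumerate}

\subsection{Codazzi tensors}
Let $Q$ be a Codazzi tensor, so that $T=\nabla Q$ is totally symmetric. We work on the dense open set where its distinct eigenvalues $\xi_a$ have locally constant multiplicities $r_a$, and denote the eigendistributions by $D_a$. For an orthonormal eigenframe $e_i$, we write $i\in a$ and $\xi_i=\xi_a$ if $e_i\in D_a$. For vector fields $X\in D_a$, $Y\in D_b$ and any $V$,
\begin{equation}\label{T}
T(V,X,Y)=V(\xi_a)\langle X,Y\rangle+(\xi_a-\xi_b)\langle\nabla_VX,Y\rangle .
\end{equation}
Define the symmetric matrix
\[
k_{ab}=\frac1{r_ar_b}\sum_{i\in a,\ j\in b}R(e_i,e_j,e_i,e_j).
\]

\begin{lemma}\label{codazzi}
{\rm(i)} Each $D_a\wedge D_b$ is invariant under the curvature operator.

{\rm(ii)} If $a\neq b$, and $X\in D_a$, $Y\in D_b$ are unit vectors, then
\[
K(X,Y)=2\sum_{k\notin a\cup b}\frac{T(X,Y,e_k)^2}{(\xi_a-\xi_k)(\xi_b-\xi_k)}+\phi_{ab}(X,X)+\phi_{ba}(Y,Y),
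\]
where $\phi_{ab}=(\xi_b-\xi_a)^{-1}\nabla^2\xi_b-2(\xi_b-\xi_a)^{-2}d\xi_b\otimes d\xi_b$.

{\rm(iii)} If the eigenvalues are constant, then
\[
\sum_{b\ne a}\frac{r_bk_{ab}}{\xi_a-\xi_b}=0\quad\text{for each }a,\qquad \sum_{a,b}r_ar_bk_{ab}(\xi_a-\xi_b)^2=-2|T|^2 .
\]
\end{lemma}

\begin{proof}
Part (i) is the theorem of Derdzi\'nski--Shen \cite{DS}, \cite[16.14]{Besse}.

For (ii), extend $X$ to a unit section of $D_a$. Differentiating $T(\cdot,X,X)=d\xi_a$ and using \eqref{T}, we get
\[
(\nabla_YT)(Y,X,X)=\nabla^2\xi_a(Y,Y)-2\sum_{k\notin a}\frac{T(X,Y,e_k)^2}{\xi_a-\xi_k}.
\]
Here $\sum_{k\in b}T(X,Y,e_k)^2=(X\xi_b)^2$. Subtract the same formula with $X$ and $Y$ exchanged, and apply the Ricci identity
\[
(\nabla_YT)(Y,X,X)-(\nabla_XT)(X,Y,Y)=(\xi_a-\xi_b)K(X,Y).
\]

In (iii), which consists of the classical identities of Cartan and Simons, $\phi_{ab}=0$, and $T_{ijk}=0$ unless $\xi_i,\xi_j,\xi_k$ are distinct. Substitute (ii) in the two sums. In the first, the summand is antisymmetric in $j,k$. In the second, the cyclic sum of $(\xi_i-\xi_j)^2/\big((\xi_i-\xi_k)(\xi_j-\xi_k)\big)$ equals $-3$.
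\end{proof}

\subsection{Basic identities for quasi-Einstein manifolds}
Put $P=\Ric-\lambda g$. Differentiating \eqref{qew} gives
\begin{equation}\label{dric}
w\big[(\nabla_X\Ric)Y-(\nabla_Y\Ric)X\big]=mR(X,Y)\nabla w-dw(X)PY+dw(Y)PX .
\end{equation}
We need the identity of Kim--Kim \cite{KK} and analyticity (compare \cite{HPW}) for all $m\ne0$.

\begin{lemma}\label{kk}
The function $\mu=w\Delta w+(m-1)|\nabla w|^2+\lambda w^2$ is constant, and $g$ and $w$ are real analytic in harmonic coordinates.
\end{lemma}

\begin{proof}
The divergence of $wP=m\nabla^2w$ is
\[
P(\nabla w)+\tfrac w2\,dR=m\big(d\Delta w+\Ric(\nabla w)\big).
\]
Substituting $P(\nabla w)=\frac m{2w}d|\nabla w|^2$ and $R=n\lambda+m\Delta w/w$ gives $d\mu=0$. In harmonic coordinates, \eqref{qew} and the equation $\mu=\text{const}$ form an analytic system for $(g,w)$ whose principal symbol is triangular and elliptic. Analyticity follows as in \cite{DK}.
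\end{proof}

\subsection{The level sets of $f$ when $m\ne2-n$}
The Riccati equation below, and the constancy of the principal curvatures, are known for generic $m$; see \cite{Shin,CLS}. Equation \eqref{tan} takes the place of the warped product structure.

\begin{proposition}\label{level}
Let $(M^n,g,f)$ be quasi-Einstein with harmonic Weyl curvature and $\nu\ne0$. Near a regular point of $f$, let $(\Sigma,g_0)$ be the level set through that point and $s$ the signed distance from $\Sigma$. The shape operator of $\Sigma$ is a Codazzi tensor with constant eigenvalues. If $D_1,\dots,D_\ell$ are its eigendistributions, then
\[
w=w(s),\qquad g=ds^2+\sum_{a=1}^\ell h_a(s)^2\,g_0|_{D_a},\qquad h_a(0)=1 .
\]
Put $\eta=w'/w\neq0$, $\xi_a=h_a'/h_a$ and $H=\sum r_a\xi_a$. The $\xi_a$ are distinct for each $s$, and for some function $q(s)$,
\begin{align}
\xi_a'+\xi_a^2&=\eta\xi_a+q,\label{ric}\\
0&=\lambda+m(\eta'+\eta^2)+\eta H+(n-1)q,\label{rad}\\
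\sum_b\frac{r_bk_{ab}}{h_ah_b}&=\lambda+\xi_a'+(H+m\eta)\xi_a,\label{tan}\\
\mu w^{-2}&=\lambda+\eta'+(H+m\eta)\eta,\label{mu}
\end{align}
where $k_{ab}$ is computed from $g_0$ at any point of $\Sigma$.

If $k_{ab}\equiv0$ for all $a\ne b$, which is always so when $\ell\le2$, then the shape operator is parallel and locally $g=ds^2+\sum h_a^2g_a$, where $g_a$ is Einstein with constant $\rho_a=r_ak_{aa}$. Conversely, a multiply warped product of this form satisfying \eqref{ric}--\eqref{tan} is quasi-Einstein with harmonic Weyl curvature.
\end{proposition}

\begin{proof}
By \eqref{dric},
\begin{equation}\label{Rw}
mR(X,Y)\nabla w=dw(X)PY-dw(Y)PX+\frac{w}{2(n-1)}\big(dR(X)Y-dR(Y)X\big).
\end{equation}
Let $Y\perp\nabla w$. Tracing over $X$ gives $(m-1)P(Y,\nabla w)=-\frac w2dR(Y)$. Taking $X=\nabla w$ and pairing with $\nabla w$ gives $(n-1)P(Y,\nabla w)=\frac w2dR(Y)$. As $\nu\neq0$, both $P(Y,\nabla w)$ and $dR(Y)$ vanish. Hence $|\nabla w|$ and $R$ are locally constant on level sets, and $w$ and $R$ are functions of $s$.

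Let $S=\nabla\partial_s$ be the shape operator of the level sets. On their tangent spaces $P=m\eta S$. For tangent $X,Y$, equation \eqref{Rw} gives
\[
R(X,Y)\partial_s=0,\qquad R(X,\partial_s)\partial_s=-\eta SX-qX,\qquad q=\frac{R'}{2(n-1)m\eta}.
\]
Thus $S$ is Codazzi on each level set, and $\nabla_{\partial_s}S+S^2=\eta S+q$. The trace of \eqref{qew} shows that $\tr S$ depends only on $s$. So does each $\tr S^j$, by induction, since
\[
(\tr S^j)'=j\,(-\tr S^{j+1}+\eta\tr S^j+q\tr S^{j-1}).
\]
The Riccati equation for $S$ has scalar coefficients. Hence the eigenspaces of $S$ are parallel along normal geodesics, and its eigenvalues solve \eqref{ric} and remain distinct. This gives the form of $g$. Equation \eqref{rad} is the radial component of \eqref{qew}, and \eqref{mu} is Lemma \ref{kk}.

The Gauss equation gives the Ricci tensor of the induced metric $g_s$:
\begin{equation}\label{gauss}
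\Ric_{g_s}=\lambda+q+(H+(m+1)\eta)S-S^2 .
\end{equation}
Write $g_s=g_0(L\cdot,L\cdot)$, where $L=h_a$ on $D_a$. All the $h_a$ solve $h''=\eta h'+qh$, so $L=\varphi_1(s)+\varphi_2(s)S|_{s=0}$ for the two fundamental solutions $\varphi_1,\varphi_2$. In particular $L$ is a Codazzi tensor for $g_0$. The connection $L^{-1}\circ\nabla^{g_0}\circ L$ is then torsion-free and preserves $g_s$, so it is the Levi-Civita connection of $g_s$. Consequently
\[
K_{g_s}(e_i,e_j)=K_{g_0}(e_i,e_j)/(h_ah_b)\qquad(i\in a,\ j\in b).
\]
Averaging \eqref{gauss} over $D_a$ yields \eqref{tan}.

If $\ell\le2$, then $k_{ab}=0$ for $a\neq b$ by Lemma \ref{codazzi}(ii). Whenever these numbers vanish, $S$ is parallel on $\Sigma$ by Lemma \ref{codazzi}(iii). Then $g_0$ splits locally, and its factors are Einstein by \eqref{gauss}.

Conversely, for a multiply warped product satisfying \eqref{ric}, equations \eqref{rad} and \eqref{tan} are the components of \eqref{qew}. The right side of \eqref{dric} equals $mq\,(dw(X)Y-dw(Y)X)$. This is pure trace, so the Cotton tensor vanishes.
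\end{proof}

\section{The local structure of the case with at least three principal curvatures}

\begin{theorem}\label{three}
In Proposition \ref{level}, suppose that $\ell\ge3$. Then $n=4r+1$ and $m=1-3r$ for an integer $r\geq2$, and up to scaling $(g,w)$ is locally given by \eqref{exc}. Conversely, \eqref{exc} is quasi-Einstein with $\lambda=-1$ and has harmonic Weyl curvature.
\end{theorem}

We pass to the conformal metric $w^{-2}g$, as in the duality of Case \cite{Case}, and compare poles in \eqref{tan}. Partial fractions are used for vacuum static spaces in \cite{Kim3}. They are combined with a conformal change in \cite{Ho}, for multiply warped products with vanishing radial Weyl curvature.

\begin{proof}
Let $dt=ds/w$, denote $d/dt$ by a dot, and put
\begin{gather*}
u_a=\frac{h_a}w,\qquad v=\frac1w,\qquad x_a=\frac{\dot u_a}{u_a}=w(\xi_a-\eta),\qquad y=\frac{\dot v}v=-w\eta\neq0,\\
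x=\sum_ar_ax_a,\qquad \kappa=w^2(\eta'-q),\qquad \sigma=-w^2\eta' .
\end{gather*}
Then $\ddot v=\sigma v$, and \eqref{ric}, \eqref{rad}, \eqref{mu}, \eqref{tan} become, in this order,
\begin{align}
\ddot u_a&=-\kappa u_a,\label{o1}\\
\lambda w^2&=xy-(\nu+1)y^2+(n-1)\kappa+(\nu+1)\sigma,\label{o2}\\
\mu&=(n-1)\kappa+\nu\sigma,\label{o3}\\
\sum_b\frac{r_bk_{ab}}{u_b}&=(\mu-\kappa)u_a+(x-\nu y)\dot u_a-\frac{\dot u_a^2}{u_a}.\label{o4}
\end{align}
Fix a point of $\Sigma$, so that the $k_{ab}$ are constants.

Let $V$ be the two-dimensional solution space of \eqref{o1}. The $u_a$ are pairwise independent elements of $V$, and we regard them as linear functions on $V^*$. Let $\gamma(t)\in V^*$ be evaluation at $t$. Since $\gamma$ and $\dot\gamma$ are independent, a homogeneous rational function on $V^*$ is determined by its values along $\gamma$. In particular, the functions $1/u_b$ of $t$ are linearly independent.

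\smallskip
{\bf Step 1: $\kappa$ and $\sigma$ are constant.}
Take three distinct indices $a_1,a_2,a_3$, and nonzero multiples $U_i$ of $u_{a_i}$ with $U_1+U_2+U_3=0$. Then
\[
\sum_i\frac{\dot U_i^2}{U_i}=-\frac{(\dot U_1U_2-U_1\dot U_2)^2}{U_1U_2U_3},
\]
and the Wronskian in the numerator is a nonzero constant. The corresponding combination of three equations \eqref{o4} therefore has the form
\[
1=u_{a_1}u_{a_2}u_{a_3}\sum_b\frac{d_b}{u_b}
\]
with constants $d_b$. The right side defines a rational function $\Theta$ on $V^*$, homogeneous of degree two. It does not depend on the triple, because $\Theta(\gamma)=1$. Its only possible poles are the lines $u_b=0$ with $b$ outside the triple. Every index belongs to some triple, so $\Theta$ is a quadratic form.

Differentiating $\Theta(\gamma,\gamma)=1$ and using $\ddot\gamma=-\kappa\gamma$, we obtain in turn $\Theta(\gamma,\dot\gamma)=0$, $\Theta(\dot\gamma,\dot\gamma)=\kappa$ and $\dot\kappa=0$. By \eqref{o3}, $\sigma$ is constant too. Thus $u_a$ and $v$ extend to entire functions of $t$. Scaling $w$, we may assume $\kappa\in\{0,\pm1\}$.

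\smallskip
{\bf Step 2: determination of $k_{ab}$.}
The expression $G(u,\tilde u)=\dot u\dot{\tilde u}+\kappa u\tilde u$ is independent of $t$, and defines a symmetric bilinear form on $V$. Put
\[
\beta_{ab}=k_{ab}-(1-\delta_{ab}/r_a)\,G(u_a,u_b).
\]
By \eqref{o3}, equation \eqref{o4} reads $\sum_br_b\beta_{ab}/u_b=\nu(\sigma u_a-y\dot u_a)$. The right side is linear in $u_a$ and the $1/u_b$ are independent. So every linear relation among the $u_a$ also holds among the rows of the symmetric matrix $\beta_{ab}$. Hence $\beta_{ab}=\beta(u_a,u_b)$ for a symmetric bilinear form $\beta$ on $V$, and
\begin{equation}\label{beta}
\sum_b\frac{r_b\,\beta(u,u_b)}{u_b}=\nu(\sigma u-y\dot u)\qquad\text{for all }u\in V .
\end{equation}

We claim that $\beta$ is a multiple of $G$. Call $u_b$ \emph{null} if $G(u_b,u_b)=0$. The null solutions are the multiples of $e^{\pm t}$ if $\kappa=-1$ and the constants if $\kappa=0$; there are none if $\kappa=1$. A non-null $u_b$ has a simple zero $t_b\in\mathbb C$, at which no other $u_a$ vanishes. The residues of \eqref{beta} at $t_b$ give
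\begin{equation}\label{res}
r_b\,\beta(\cdot,u_b)=-\nu\,(\operatorname{Res}_{t_b}y)\,G(\cdot,u_b),\qquad \operatorname{Res}_{t_b}y\in\{0,1\}.
\end{equation}

If $\kappa=0$, at least two of the $u_b$ are non-null. By \eqref{res}, $\beta(1,\cdot)$ vanishes on both, hence on $V$, and the claim follows.

If $\kappa=-1$ and $u_b$ is a multiple of $e^t$, take $u=u_b$ in \eqref{beta} and multiply by $e^t$. Let $t\to-\infty$ along a sequence on which $y$ is bounded; such a sequence exists since $\ddot v=\sigma v$. The limit gives $\beta(u_b,u_b)=0$, so $\beta(\cdot,u_b)$ is again a multiple of $G(\cdot,u_b)$. The case of $e^{-t}$ is symmetric. Thus for $\kappa\neq0$ the endomorphism $G^{-1}\beta$ of $V$ has at least three distinct eigenlines, and is scalar. This proves the claim.

Write $\beta=-\nu\epsilon G$. Then \eqref{beta} gives
\[
y=\epsilon x,\qquad \sigma=-\epsilon(n-1)\kappa .
\]
In particular $\epsilon\neq0$. By \eqref{res}, all non-null $u_b$ have the same multiplicity $r=1/\epsilon$, and $v$ is a constant multiple of $\prod_bu_b^{r_b/r}$.

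\smallskip
{\bf Step 3: determination of the warping functions.}
Let $u_1,\dots,u_j$ be the non-null ones, so that $j\ge1$. If $\kappa=0$, then $v$ is a polynomial of degree $j\ge2$ with $\ddot v=0$, which is impossible.

So $\kappa=\pm1$. Put $z=e^{\sqrt{-\kappa}\,t}$, and let $r_\pm\ge0$ be the multiplicities of the null solutions $e^{\pm t}$, taken to be zero when these are absent. Then
\[
v=z^{(r_+-r_-)/r}\prod_{b=1}^j(A_bz+B_bz^{-1}),\qquad A_bB_b\ne0 .
\]
Since $\ddot v=\sigma v$, every exponent of $z$ occurring in $v$ has square $(n-1)/r=j+(r_++r_-)/r$. The extreme exponents are $(r_+-r_-)/r\pm j$. It follows that
\[
r_+=r_-,\qquad j^2=j+2r_+/r,
\]
and that no intermediate exponent occurs.

If $r_+=0$, then $\ell=j=1$, a contradiction. Hence $\kappa=-1$, $j\geq2$, and the $A_b,B_b$ are real. The polynomial $\prod_b(A_b\zeta+B_b)$ is then a binomial $A\zeta^j+B$ with $j$ distinct real roots. Therefore $j=2$, the two roots are opposite, and $r_\pm=r$. After translating and possibly reflecting $t$, we have $t>0$, the $u_a$ are multiples of
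\[
\sinh t,\quad\cosh t,\quad e^t,\quad e^{-t},
\]
and $v$ is a multiple of $\sinh t\cosh t$. All four multiplicities equal $r$, so $n=4r+1$.

\smallskip
{\bf Step 4: the level sets split.}
By Step 2, $rk_{ab}=(r-\nu-\delta_{ab})G(u_a,u_b)$. Let $u_a$ be the multiple of $e^t$. At $s=0$ we have $G(u_a,u_b)=v^2(x_b-1)$ and $\xi_a-\xi_b=v(1-x_b)$. The first identity of Lemma \ref{codazzi}(iii) becomes $-3(r-\nu)v=0$. So $\nu=r$, that is, $m=1-3r$.

Now $k_{ab}=0$ for $a\ne b$, at every point of $\Sigma$. By Proposition \ref{level}, $g$ is a multiply warped product whose fibers have Einstein constants $\rho_a=-G(u_a,u_a)$. After scaling, this is \eqref{exc}. Since $\rho_1\neq0$, we must have $r\ge2$.

Conversely, for \eqref{exc} we have $\kappa=-1$, $\sigma=4$, $\nu=r$ and $x=ry$, so the right side of \eqref{o3} is $0$. Equation \eqref{o2} reduces to $\lambda=4v^2-\dot v^2=-1$, and \eqref{o4} reduces to $\rho_a=u_a^2-\dot u_a^2$. Both hold, so \eqref{ric}--\eqref{tan} are satisfied.
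\end{proof}

\section{The local structure of the case with two principal curvatures}

\begin{theorem}\label{two}
In Proposition \ref{level}, suppose that $\ell=2$. Up to scaling $w$, one of the following holds locally, where $g_a$ is an Einstein metric of dimension $r_a$ with Einstein constant $\rho_a$.
\begin{enumerate}
\item[(i)] $g=ds^2+h^2g_1+g_2$ and $w=h'$. With $k=r_1+1$,
\[
h'^2=c_1-\Lambda h^2-c_2h^{2-k},\qquad \rho_1=(k-2)c_1,\qquad \rho_2=\lambda=(m+k-1)\Lambda .
\]
Either $c_2=0$, $\Lambda\ne0$ and $2\le k\le n-2$, or else $c_2\ne0$, $m=1$ and $k\ge3$.
\item[(ii)] $m\neq\pm1$, $\lambda=\rho_1=\rho_2=0$, $g=ds^2+s^{2p_1}g_1+s^{2p_2}g_2$ and $w=s^{p_0}$, where $p_1\ne p_2$ and
\[
p_1+p_2=1+p_0,\quad r_1p_1+r_2p_2+mp_0=1,\quad (1-m)p_0=(n-1)p_1p_2\ne0 .
\]
\item[(iii)] $m=-1$, $\lambda=\rho_1=\rho_2=0$, $r_1,r_2\ge2$, and
\[
g=\frac{e^{2\delta\tau}}{w^2}\,d\tau^2+e^{2(r_2-1)\tau}g_1+e^{-2(r_1-1)\tau}g_2,\qquad w^2=e^{\delta\tau}(Ae^{\omega\tau}+Be^{-\omega\tau}),
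\]
where $A,B$ are constants, $\delta=r_2-r_1$ and $\omega^2=\delta^2+2(n-1)(r_1-1)(r_2-1)$.
\end{enumerate}
Conversely, all these are quasi-Einstein with harmonic Weyl curvature.
\end{theorem}

\begin{proof}
Put $X=\xi_1$, $Y=\xi_2$, and
\[
\theta=X+Y-\eta,\qquad E=q+XY,\qquad F=(r_1-1)X+(r_2-1)Y+(m+1)\eta .
\]
We first show that $E=0$. For $m\neq\pm1$ this is \cite[Lemma 4.1]{CLS}; the following proof covers all $m\ne2-n$.

We have $H+m\eta=F+\theta$, and \eqref{ric}, \eqref{tan}, \eqref{rad} read
\begin{gather}
\xi_a'=E-\theta\xi_a,\qquad \rho_ah_a^{-2}=\lambda+E+F\xi_a\qquad(a=1,2),\label{t1}\\
\lambda+\eta F+m\eta'+\eta\theta+(n-1)(E-XY)=0.\label{t2}
\end{gather}
Differentiate the second equation in \eqref{t1} and use $\xi_a^2=(\theta+\eta)\xi_a-XY$. The result is an equation linear in $\xi_a$ with the two distinct solutions $X$ and $Y$. Its coefficients must vanish, so
\begin{equation}\label{t3}
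F'=-2(\lambda+E)-(\theta+2\eta)F,\qquad E'=(2XY-E)F .
\end{equation}
On the other hand, the definition of $F$ gives $F'=(n-3)E-\theta F+(m+1)(\eta'+\eta\theta)$. Comparing the two expressions for $F'$, and then using \eqref{t2}, we find
\begin{align}
(m+1)(\eta'+\eta\theta)&=-2(\lambda+\eta F)-(n-1)E,\label{t4}\\
(m-1)(\eta'-\eta\theta)&=(n-1)(2XY-E).\label{t5}
\end{align}

We now differentiate both sides of \eqref{t5}. From \eqref{t1},
\begin{equation}\label{t6}
\theta'=2E-\theta^2-(\eta'+\eta\theta),\qquad (XY)'=(\theta+\eta)E-2\theta XY .
\end{equation}
Differentiating \eqref{mu} with the help of \eqref{t3} and \eqref{t6} gives
\[
\eta''=-(F+\theta)(\eta'-\eta\theta)-\eta(\eta'+\eta\theta).
\]
Therefore
\begin{align*}
(\eta'-\eta\theta)'&=-(F+2\theta)(\eta'-\eta\theta)-2\eta E,\\
(2XY-E)'&=-(F+2\theta)(2XY-E)+2\eta E .
\end{align*}
So the derivative of \eqref{t5} is $(m+n-2)\eta E=0$, and $E=0$. By \eqref{t1}, each of $X,Y$ vanishes identically or nowhere. By \eqref{t3}, $XYF=0$.

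\smallskip
{\bf Case I: $Y=0$} (after relabeling). Then $\rho_2=\lambda$ and $q=0$, so $h=h_1$ satisfies $h''=\eta h'$ and $h'\ne0$. We may take $w=h'$. Equation \eqref{tan} becomes
\begin{equation}\label{t7}
(m+1)hh''+(k-2)h'^2+\lambda h^2=\rho_1 .
\end{equation}
If $m\ne1$, then $\eta'=\eta\theta$ by \eqref{t5}. As $X'=-\theta X$, the function $h''/h=\eta X$ is a constant $-\Lambda$, and \eqref{t7} gives the equations in (i) with $c_2=0$. If $m=1$, integrating \eqref{t7} gives the equations in (i), with $c_2=0$ when $k=2$.

When $c_2=0$ we have $\Lambda\ne0$, because $w'\neq0$. Moreover $k\ne n-1$, since otherwise $\nu\Lambda=\lambda=\rho_2=0$.

\smallskip
{\bf Case II: $XY\ne0$.} Then $F=0$, and \eqref{t3}, \eqref{t1} give $\lambda=\rho_1=\rho_2=0$. By \eqref{t5}, $m\ne1$ and $\eta'\ne\eta\theta$.

Suppose $m\neq-1$. Then $\eta'=-\theta\eta$ by \eqref{t4}, so $\theta\ne0$, and $\theta'=-\theta^2$ by \eqref{t6}. We may take $\theta=1/s$ with $s>0$, and then $(\eta,X,Y)=(p_0,p_1,p_2)/s$. The three relations in (ii) are the definition of $\theta$, the equation $F=0$, and \eqref{t5}.

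Suppose $m=-1$. Then $n\ne3$, and $F=0$ gives $r_1,r_2\ge2$ and
\[
X=(r_2-1)\zeta,\qquad Y=-(r_1-1)\zeta,\qquad \zeta'=(\eta-\delta\zeta)\zeta
\]
for some function $\zeta\ne0$. Put $d\tau=\zeta\,ds$. After scaling $w$ and orienting $s$ we have $\zeta=we^{-\delta\tau}$. Equation \eqref{t5} becomes
\[
(w^2)_{\tau\tau}-2\delta(w^2)_\tau=2(n-1)(r_1-1)(r_2-1)\,w^2,
\]
and we obtain (iii).

\smallskip
Conversely, each of the three families satisfies \eqref{t1} and \eqref{t2} with $E=0$, by substitution. Proposition \ref{level} applies.
\end{proof}

\section{The structure of the conformally Einstein case}

Let $m=2-n$, and put $\psi=\log w$ and $\bar g=e^{-2\psi}g$. In this section all geometric operations refer to $\bar g$. By the formula for the Ricci tensor under a conformal change, \eqref{qew} is equivalent to $\Ric=(\Delta\psi+\lambda e^{2\psi})\bar g$. By Schur's lemma, this says that
\begin{equation}\label{ce1}
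\Ric=(n-1)\kappa\,\bar g,\qquad \Delta\psi=(n-1)\kappa-\lambda e^{2\psi}
\end{equation}
for a constant $\kappa$. The Cotton tensors of $g$ and $\bar g$ differ by a nonzero constant multiple of $W(\cdot,\cdot,\cdot,\nabla\psi)$. Hence $g$ has harmonic Weyl curvature if and only if
\begin{equation}\label{ce2}
\nabla\psi\in\cN:=\{V:\ W(V,\cdot,\cdot,\cdot)=0\}.
\end{equation}

\begin{theorem}\label{conf}
Let $(M^n,g,f)$, $n\ge3$, be a non-trivial quasi-Einstein manifold with harmonic Weyl curvature and $m=2-n$. Near every point, $(g,f)$ has the form \eqref{five}, with $g_B$ of constant curvature $\kappa$, with no $g_a$ of constant curvature, and with \eqref{fivea} and \eqref{fiveb} satisfied. This holds globally if $M$ is simply connected and $g$ is complete. Conversely, all such data define a quasi-Einstein manifold with harmonic Weyl curvature.
\end{theorem}

If $W\equiv0$, we take $\ell=0$ and $B=M$. Otherwise, fix an open set $U$ on which $\cE=\cN^\perp$ has constant positive rank. Since $\bar g$ is Einstein, $W$ differs from the curvature tensor by the tensor of constant curvature $\kappa$. It satisfies the second Bianchi identity and is divergence-free. The next lemma is the usual argument for nullity distributions.

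\begin{lemma}\label{auto}
Let $\cD$ be a distribution with $\cD\cap\cN=0$. Suppose that $W$ vanishes whenever one argument lies in $\cD$ and another in $\cD^\perp$. Then $\cD^\perp$ is totally geodesic. In particular, $\cN$ is totally geodesic on $U$.
\end{lemma}

\begin{proof}
Let $X,Y\in\cD^\perp$ and $Z_1,Z_2,Z_3\in\cD$ be vector fields. In the identity
\[
(\nabla_XW)(Z_1,Z_2,Y,Z_3)+(\nabla_{Z_1}W)(Z_2,X,Y,Z_3)+(\nabla_{Z_2}W)(X,Z_1,Y,Z_3)=0,
\]
the last two terms vanish and the first equals $-W(Z_1,Z_2,\nabla_XY,Z_3)$. So the $\cD$-component of $\nabla_XY$ lies in $\cN$, and is zero.
\end{proof}

Call a local function $\phi$ on $U$ \emph{admissible} if $\nabla\phi\in\cN$, and write $\cH_\phi$ for its Hessian endomorphism. By Lemma \ref{auto}, $\cH_\phi$ preserves $\cN$, and hence $\cE$. The main point of this section is that $W$ splits along the eigenspaces of $\cH_\phi$.

\begin{lemma}\label{split}
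If $\phi$ is admissible, then
\[
W(\cH_\phi X,Y,Z,V)=W(X,\cH_\phi Y,Z,V)=W(X,Y,\cH_\phi Z,V).
\]
\end{lemma}

\begin{proof}
For vector fields $X,Y\in\cE$ we have $\langle\cH_\phi X,Y\rangle=-d\phi(\nabla_XY)$. So at a point $p$, the restriction of $\cH_\phi$ to $\cE$ depends only, and linearly, on $d\phi_p$. We may therefore assume $d\phi_p\ne0$, and replace $\phi$ by the signed distance $t$ from its level set through $p$. This function is admissible because $\cN$ is totally geodesic.

Put $S=\cH_t$. Since $\nabla t\in\cN$, the tensor $Q=S+\kappa t\,\mathrm{Id}$ is Codazzi. We use the notation of Section 2.2 for $Q$. By continuity, it suffices to show, where the multiplicities are locally constant, that $W$ vanishes on eigenvectors unless all four lie in the same $D_a$.

By Lemma \ref{codazzi}(i), $W$ preserves each $D_a\wedge D_b$. So we must show, for $a\neq b$, that the block
\[
W^{ab}=(W_{iji'j'}),\qquad i,i'\in a,\quad j,j'\in b,
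\]
vanishes. As $W_{ii'jj'}=0$, the first Bianchi identity shows that this block is symmetric in $i,i'$ and in $j,j'$.

\smallskip
\emph{Partial traces.} The second Bianchi identity gives
\[
(\nabla_{\nabla t}W)(X,Y,\cdot,\cdot)=-W(SX,Y,\cdot,\cdot)-W(X,SY,\cdot,\cdot).
\]
Also $\nabla_{\nabla t}S=-S^2-\kappa$ on $(\nabla t)^\perp$. Hence the tensors $\tau_l=\sum_iW(S^le_i,\cdot,e_i,\cdot)$ satisfy
\[
\nabla_{\nabla t}\tau_l=-(l+1)\tau_{l+1}-l\kappa\,\tau_{l-1}-\tau_l(S\cdot,\cdot).
\]
Since $\tau_0=0$, they all vanish. Thus $\sum_{i\in a}W(e_i,\cdot,e_i,\cdot)=0$ for each $a$.

\smallskip
\emph{The norm of $W^{ab}$.} For distinct $a,b,c$, put
\[
\pi^{ab}_c=\pi^{ba}_c=\frac{\sum W_{iji'j'}T_{ijk}T_{i'j'k}}{(\xi_a-\xi_c)(\xi_b-\xi_c)}.
\]
Here and below, $i,i'\in a$, $j,j'\in b$ and $k,k'\in c$. Polarizing Lemma \ref{codazzi}(ii), we see that
\[
W_{iji'j'}=\sum_{c\neq a,b}\ \sum_{k\in c}\frac{T_{ijk}T_{i'j'k}+T_{ij'k}T_{i'jk}}{(\xi_a-\xi_c)(\xi_b-\xi_c)}+\text{terms containing }\delta_{ii'}\text{ or }\delta_{jj'}.
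\]
Pair this with $W^{ab}$. The last terms drop out, because the partial traces vanish, and we get
\begin{equation}\label{norm}
|W^{ab}|^2=2\sum_{c\ne a,b}\pi^{ab}_c .
\end{equation}

\smallskip
\emph{The divergence.} For distinct $a,b,c$ we have $W(\cdot,e_k,e_i,e_j)\equiv0$. So $\operatorname{div}W=0$ gives
\[
\sum_{l=1}^n\big[W(e_l,\nabla_{e_l}e_k,e_i,e_j)+W(e_l,e_k,\nabla_{e_l}e_i,e_j)+W(e_l,e_k,e_i,\nabla_{e_l}e_j)\big]=0 .
\]
By \eqref{T} and the block structure and symmetries of $W$, this is
\[
\frac{(\xi_b-\xi_a)\sum_{i',j'}W_{iji'j'}T_{i'j'k}}{(\xi_a-\xi_c)(\xi_b-\xi_c)}
+\frac{\sum_{j',k'}W_{jkj'k'}T_{ij'k'}}{\xi_c-\xi_a}
+\frac{\sum_{i',k'}W_{iki'k'}T_{i'jk'}}{\xi_b-\xi_c}=0 .
\]
Multiplying by $T_{ijk}/(\xi_b-\xi_a)$ and summing over $i,j,k$ gives
\[
\pi^{ab}_c+\pi^{bc}_a+\pi^{ac}_b=0 .
\]
Summing \eqref{norm} over all pairs, we conclude that $\sum_{a<b}|W^{ab}|^2=0$.
\end{proof}

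\begin{proof}[Proof of Theorem \ref{conf}]
Passing to the universal cover, we may assume that $M$ is simply connected. The \emph{hull} of a distribution will mean the span of all iterated brackets of its sections. We shrink $U$ freely, so that all distributions below have constant rank.

\smallskip
{\bf Step 1: a warped product structure on $U$.}
Let $\cF$ be the hull of $\cE$, and $\cB=\cF^\perp$. The admissible functions are the functions on the local leaf space $B$ of $\cF$, and their gradients span $\cB$. By \eqref{ce2}, $\psi$ is one of them.

If $\cH$ and $\cH'$ are Hessians of admissible functions, then Lemma \ref{split} gives
\begin{align*}
W(\cH\cH'X,Y,Z,V)&=W(\cH'X,Y,\cH Z,V)=W(X,\cH'Y,\cH Z,V)\\
&=W(\cH X,\cH'Y,Z,V)=W(\cH'\cH X,Y,Z,V).
\end{align*}
So these Hessians commute on $\cE$. Let $\cE=\cE_1\oplus\dots\oplus\cE_\ell$ be the decomposition into joint eigendistributions, with $\cH_\phi=\chi_a^\phi$ on $\cE_a$. By Lemma \ref{split}, $W$ is a sum of nonzero tensors $W^a$ supported on $\cE_a$. In particular $\cE_a$ has rank at least two. By Lemma \ref{auto},
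\begin{equation}\label{par}
\nabla_V\cE_a\subset\cE_a\qquad\text{for }V\perp\cE_a .
\end{equation}

Fix $\phi$ and drop it from the notation. Let $X,Y\in\cF$ be vector fields with $\cH X=\chi_aX$ and $\cH Y=\chi_bY$. Then $R(X,Y)\nabla\phi=0$, that is,
\begin{equation}\label{cod}
X(\chi_b)Y-Y(\chi_a)X+(\chi_b-\cH)\nabla_XY-(\chi_a-\cH)\nabla_YX=0 .
\end{equation}
For $a=b$, the last two terms add up to $(\chi_a-\cH)[X,Y]$, which is orthogonal to the first two. Hence $\chi_a$ is constant along $\cE_a$, and $\cH=\chi_a$ on the hull $\cF_a$ of $\cE_a$. For $a\neq b$, $X\in\cE_a$ and $Y\in\cE_b$, the last two terms vanish by \eqref{par}, so $Y(\chi_a)=0$. Thus every $\chi_a^\phi$ is a function on $B$. The $\cF_a$ are mutually orthogonal, since they lie in different joint eigenspaces.

By \eqref{par}, $[\cE_b,\cE_a]\subset\cE_a+\cE_b$. The Jacobi identity and induction on the length of a bracket give $[\cE_b,\cF_a]\subset\cF_a+\cE_b$. So for any index set $I$, the sum $\bigoplus_{a\in I}\cF_a$ is the hull of $\bigoplus_{a\in I}\cE_a$, and is integrable. In particular $\cF=\bigoplus_a\cF_a$.

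It follows that each $\cH_\phi$ preserves $\cF$ and $\cB$, so that $\cB$ is totally geodesic. Moreover $[\nabla\phi,\cE_a]\subset\cE_a$ by \eqref{par}, and so $[\nabla\phi,\cF_a]\subset\cF_a$. Thus all sums of the distributions $\cB,\cF_1,\dots,\cF_\ell$ are integrable, and we may choose a product chart $B\times N_1\times\dots\times N_\ell$ adapted to them.

As $\cB$ is totally geodesic, $\bar g|_{\cB}$ is a metric $g_B$ on $B$. For coordinate fields $X\in\cF_a$ and $Y\in\cF_b$ with $a\ne b$, equation \eqref{cod} reads $(\chi_b^\phi-\chi_a^\phi)\nabla_XY=0$ for every $\phi$. So $\nabla_XY=0$, and $\bar g|_{\cF_a}$ does not depend on the coordinates of $N_b$; this last argument is the one used in \cite{BHS}. Finally, the Lie derivative of $\bar g|_{\cF_a}$ along $\nabla\phi$ is $2\chi_a^\phi\,\bar g|_{\cF_a}$. Therefore
\[
\bar g=g_B+\sum_au_a^2g_a,
\]
where the $u_a$ are positive functions on $B$.

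For unit vectors $V\in\cB$, $Y\in\cF_b$ with $b\neq a$, and orthonormal $X,X'\in\cF_a$, such a metric has
\begin{gather*}
K(V,X)=-\frac{\nabla^2u_a(V,V)}{u_a},\qquad K(X,Y)=-\frac{\langle\nabla u_a,\nabla u_b\rangle}{u_au_b},\\
K(X,X')=\frac{K_{g_a}(X,X')-|\nabla u_a|^2}{u_a^2}.
\end{gather*}
Since $W$ is a sum of trace-free tensors $W^a$ supported on the $\cF_a$, the metric $g_B$ has curvature $\kappa$ and \eqref{fivea} holds. Also $W^a(X,X',X,X')=(K_{g_a}-c_a)/u_a^2$. Hence $g_a$ does not have constant curvature, and
\[
J_a=u_a^4\,|W^a|^2
\]
is a function on $N_a$ that is not identically zero. Equation \eqref{fiveb} is the second equation in \eqref{ce1}. Read backwards, the same formulas give \eqref{ce1} and \eqref{ce2}, which proves the converse statement.

\smallskip
{\bf Step 2: extension to $M$.}
Let $\Theta_a$ be the unit volume form of $\cF_a$, so that $\nabla_X\Theta_a=-d\log u_a\wedge\iota_X\Theta_a$ for all $X$. Put $\omega_a=u_a\Theta_a$ and $\Omega_a=du_a\wedge\Theta_a$. By \eqref{fivea},
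\begin{equation}\label{kill}
\nabla_X\omega_a=\iota_X\Omega_a,\qquad \nabla_X\Omega_a=-\kappa\,X^\flat\wedge\omega_a .
\end{equation}
In the terminology of \cite{Se}, $\omega_a$ is a special Killing form. Equations \eqref{kill} say that $(\omega_a,\Omega_a)$ is parallel for an analytic linear connection. By (B), these forms extend to $M$, and $\omega_a$ remains decomposable by analyticity.

Where $\omega_a\ne0$, define $u_a=|\omega_a|$, let $\cF_a$ be the $r_a$-plane determined by $\omega_a$, and let $W^a$ be the restriction of $W$ to $\cF_a$. Each tensorial identity among these objects on $U$ becomes an analytic identity on $M$ after multiplication by powers of the $|\omega_a|^2$. It therefore persists wherever it makes sense. In particular, $J_a$ is nonzero on a dense set, and is constant along curves in $\{\omega_a\ne0\}$ that are orthogonal to $\cF_a$.

Suppose that $\omega_a(p)=0$. Choose a geodesic $\gamma$ from a nearby point with $J_a\neq0$ to $p$. By \eqref{kill}, $\iota_{\dot\gamma}\omega_a$ is parallel along $\gamma$, and hence zero. So $\gamma$ is orthogonal to $\cF_a$, and $J_a$ is a positive constant up to the first zero of $\omega_a$ on $\gamma$. This contradicts $J_a\le|\omega_a|^4|W|^2$. Hence $\omega_a$ vanishes nowhere.

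The orthogonal splitting $\cB\oplus\cF_1\oplus\dots\oplus\cF_\ell$ is thus defined on all of $M$, and $\psi$ and the $u_a$ are constant along every $\cF_b$. The hypotheses of (C) hold for $g=e^{2\psi}\bar g$ on $U$, and hence everywhere by analyticity. Now (C) gives \eqref{five} near every point, and globally if $g$ is complete. The remaining equations persist by analyticity.
\end{proof}

\begin{example}\label{ex}
Let $B$ be a smooth bounded domain with $\overline B\subset(0,\infty)^\ell$. Take $\kappa=0$, $\lambda=-1$, $u_a=x_a$, and $N_a=\mathbb S^2\times\mathbb S^2$ with Einstein constant $3$. Then $n=5\ell$, and \eqref{fiveb} is
\[
L\psi=e^{2\psi},\qquad L=\Delta+\sum_a\frac4{x_a}\,\partial_a .
\]
Let $L\varrho=-1$ in $B$, with $\varrho=0$ on $\partial B$. By Hopf's lemma, $C^{-2}\le\varrho+|\nabla\varrho|^2\le C^2$ for some $C\ge1$. Since $L(-\log\varrho)=(\varrho+|\nabla\varrho|^2)/\varrho^2$, the functions $-\log\varrho\mp\log C$ are a subsolution and a supersolution. Exhausting $B$, we obtain a solution $\psi$ between them, and then $e^{2\psi}g_B$ is complete.

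The Ricci eigenvalue of $g$ on $TN_a$ is $\lambda+me^{-2\psi}(|\nabla\psi|^2+\partial_a\psi/x_a)$. Since $\psi$ is proper, $\nabla\psi$ takes every direction, so these $\ell$ numbers are distinct at some point. Thus for $m=2-n$ there is no bound on the number of Ricci eigenvalues independent of $n$, even for complete manifolds.
\end{example}

\section{The local structure theorem and the global classification}

\subsection{The local structure theorem}
Proposition \ref{level} and Theorems \ref{three}, \ref{two} and \ref{conf} combine to give the following.

\begin{theorem}\label{local}
Let $(M^n,g,f)$, $n\ge3$, be a non-trivial quasi-Einstein manifold with harmonic Weyl curvature, where $m\ne0$ is arbitrary. If $m=2-n$, then near every point it is described by Theorem \ref{conf}. If $m\neq2-n$, then near every regular point of $f$ it is, up to scaling, one of the following:
\begin{enumerate}
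\item[(a)] a warped product $ds^2+h(s)^2g_1$ with Einstein fiber and $f=f(s)$;
\item[(b)] a Riemannian product as in Theorem \ref{two}{\rm(i)};
\item[(c)] a doubly warped product as in Theorem \ref{two}{\rm(ii)} or {\rm(iii)};
\item[(d)] the metric \eqref{exc}, with $n=4r+1$, $m=1-3r$ and $r\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{eigen}]
We may assume that $f$ is not constant. In cases (a)--(c), $\Ric$ has at most three distinct eigenvalues on an open set, and hence everywhere by analyticity. Otherwise every regular point is of type (d).

For \eqref{exc}, in the notation of Section 3, the Ricci eigenvalues are $\lambda+mv^2y(y-z)$, where $z$ runs through $\coth t$, $\tanh t$, $1$, $-1$ and $4/y=2\tanh2t$. These are distinct except for finitely many $t$.
\end{proof}

\subsection{The global classification}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $M$ is simply connected. A multiply warped product is complete if and only if its base and fibers are. So the case $m=2-n$ follows from Theorem \ref{conf}.

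Let $m\ne2-n$, and let $\Sigma$ be a connected component of the regular part of a level set of $f$. Since $|\nabla w|$ is a positive constant on $\Sigma$, this hypersurface is closed in $M$, and hence complete. By Sections 2--4 its shape operator is parallel. Its universal cover is therefore a product $N_1\times\dots\times N_\ell$ of complete simply connected Einstein manifolds.

The normal exponential map $\Phi:\mathbb R\times N_1\times\dots\times N_\ell\to M$ is analytic. For small $s$, the Jacobi fields it defines along a normal geodesic are $h_a(s)$ times parallel fields. By analyticity this remains true for all $s$. Thus $h_a$ and $w$ extend to analytic functions on $\mathbb R$, the zeros of $h_a$ are simple, and
\[
\Phi^*g=ds^2+\sum_ah_a(s)^2g_a,\qquad w\circ\Phi=w(s)>0
\]
everywhere. If $h_a(s_1)=0$ and $r_a\ge2$, then $g_a$ has constant curvature $h_a'(s_1)^2$, because the sectional curvatures $(K_{g_a}-h_a'^2)/h_a^2$ remain bounded as $s\to s_1$.

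\smallskip
{\bf Step 1: types (c) and (d) do not occur.}
In each of these, $w$ tends to $0$ or $\infty$ at a finite value of $s$, which is impossible. In Theorem \ref{two}(ii) this happens as $s\to0$, since $p_0\ne0$. In Theorem \ref{two}(iii), take $\omega>|\delta|$ and note that $A>0$ or $B>0$. If $A>0$, then $w\to\infty$ as $\tau\to\infty$, while $ds/d\tau$ decays like $e^{(\delta-\omega)\tau/2}$. The case $B>0$ is symmetric. In \eqref{exc}, $w\to0$ as $t\to\infty$, and $ds/dt=w$ is integrable there.

\smallskip
{\bf Step 2: type (a).}
Let $I$ be the maximal interval around $\Sigma$ on which $h>0$. If $I=\mathbb R$, then $\Phi$ is a local isometry from a complete manifold, and hence an isometry onto $M$.

Suppose that $s_1$ is a finite endpoint of $I$. Then $\Phi(s_1,\cdot)$ is a single point $o$, and $N_1$ is a round sphere, which we normalize to have radius one. The map $\partial_s\Phi(s_1,\cdot)$ is a local isometry from $N_1$ to the unit sphere of $T_oM$, and so an isometry. Thus near $s_1$ the map $\Phi$ gives geodesic polar coordinates at $o$. Adding one point to $I\times N_1$ for each finite endpoint, we obtain a complete rotationally symmetric metric on $\mathbb R^n$ or $\mathbb S^n$. The map $\Phi$ extends to a local isometry from this space to $M$, which is again an isometry. This is case (1).

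\smallskip
{\bf Step 3: type (b) with $c_2=0$.}
Here $w''=-\Lambda w$ and $w'=-\Lambda h$. Since $w$ is positive and non-constant on $\mathbb R$, we have $\Lambda<0$. After translating or reflecting $s$, the function $w$ is a multiple of $e^{\sqrt{-\Lambda}s}$ or of $\cosh\sqrt{-\Lambda}s$.

In the first case $h$ is a multiple of $w$ and $c_1=0$, so $N_1$ is Ricci-flat. In the second case $h$ is a multiple of $\sinh\sqrt{-\Lambda}s$. If $k\ge3$, then $g_1$ has constant curvature $h'(0)^2$. So for every $k\ge2$ the metric $ds^2+h^2g_1$ has constant curvature $\Lambda$.

Hence an open subset of $M$ is isometric to an open subset of a complete simply connected model (2) or (3), with matching potentials. By (A) the isometry is global, and the potentials agree by analyticity.

\smallskip
{\bf Step 4: type (b) with $c_2\ne0$.}
Now $m=1$ and $k\geq3$. We have $h'=w>0$ on $\mathbb R$, and
\[
h'^2=V(h):=c_1-\Lambda h^2-c_2h^{2-k}
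\]
as long as $h>0$. Since $|V(h)|\to\infty$ as $h\to0$, the function $h$ can neither reach $0$ at a finite $s$ nor tend to $0$ as $s\to-\infty$. So $h_0=\inf h$ is positive. It is not attained in finite time, and is therefore a multiple root of $V$.

The derivative $V'=-2\Lambda h+(k-2)c_2h^{1-k}$ has at most one positive zero. Hence $\sup h=\infty$, for a finite supremum would be a second multiple root. The equation $V'(h_0)=0$ forces $\Lambda\ne0$, and the positivity of $V$ on $(h_0,\infty)$ then gives $\Lambda<0$.

Rescale $h$, $g_1$ and $w$ so that $h_0=1$. Then $V(1)=V'(1)=0$ gives
\[
c_2=\frac{2\Lambda}{k-2},\qquad c_1=\frac{k\Lambda}{k-2},\qquad \rho_1=k\Lambda=\lambda .
\]
As $\rho_2=\lambda\ne0$, we also have $k\le n-2$. The metric $\Phi^*g$ is complete, so $\Phi$ is an isometry. This is case (4).

\smallskip
The converse statements follow from Proposition \ref{level} and Theorems \ref{two} and \ref{conf}. The metric (4) is complete because $V$ is positive on $(1,\infty)$, has a double root at $1$, and grows quadratically.
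\end{proof}

\end{document}
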